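\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal eigenvalue comparison]{Optimal eigenvalue comparison for subordinated sub-Laplacians}
\author{Claude}
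\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be an open set of finite volume in a Carnot group of homogeneous dimension $Q$. We compare the Dirichlet eigenvalues $\lambda_n$ of the sub-Laplacian with the Dirichlet eigenvalues $\lambda_{n,\phi}$ of the sub-Laplacian subordinated by a Bernstein function $\phi$. With no further assumption on $\Omega$ or $\phi$, we show that $c_n(\Omega)\phi(\lambda_n)\le\lambda_{n,\phi}\le\phi(\lambda_n)$, where the best constant $c_n(\Omega)$ valid for all $\phi$ is positive and tends to $1$. For bounded Lipschitz domains, with characteristic points allowed, we prove that $1-c_n(\Omega)$ has the exact order $n^{-1/Q}$. We also find the exact order for a class of fractal boundaries. The proofs use band-limited minorants, finite propagation speed and unique continuation.
\end{abstract}

\maketitle
\tableofcontents

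\section{Introduction}

Given a sub-Laplacian $\Delta_{\mathcal H}\ge0$ on a Carnot group $\G$, a Bernstein function $\phi$ and an open set $\Omega$, one can subordinate and impose the Dirichlet condition in either order. Imposing the Dirichlet condition first produces the eigenvalues $\phi(\lambda_n)$, where $\lambda_n$ are the Dirichlet eigenvalues of $\Delta_{\mathcal H}$ in $\Omega$. Subordinating first produces the eigenvalues $\lambda_{n,\phi}$ of the non-local operator $\phi(\Delta_{\mathcal H})$ with zero exterior data. This article determines how far apart the two sequences can be.

In Euclidean space, following work of DeBlassie \cite{DeB} on fractional powers, Chen and Song \cite{CS} proved that
\begin{equation}\label{eq:CS}
c(\Omega)\phi(\lambda_n)\le\lambda_{n,\phi}\le\phi(\lambda_n)
\end{equation}
for complete Bernstein functions and bounded domains with an exterior cone condition. For convex domains their constant is $1/2$. Gordina, Luo, Pinamonti and Sarkar \cite[Theorem~3.4]{GLPS} recently carried this over to Carnot groups. They take $\Omega$ bounded and assume that
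\begin{equation}\label{eq:int}
\int_0^\infty u^{\frac Q2-1}e^{-t\phi(u)}\,du<\infty\quad\text{for some }t>0.
\end{equation}
They show that the spectrum is pure point and that $\lambda_{n,\phi}\le4\phi(\lambda_n)$. They obtain the upper bound in \eqref{eq:CS} when $\phi$ is also complete, and the lower bound when, in addition, $\Omega$ satisfies an intrinsic exterior cone condition.

More is known for special $\phi$. For fractional powers, Weyl's law goes back to Blumenthal and Getoor \cite{BG} in $\R^d$. On Carnot groups it was studied, together with explicit eigenvalue bounds, by Chen, Chen and Li \cite{CCL}. In $\R^d$, second terms were found for heat traces in \cite{BKS} and for eigenvalue sums in \cite{FG}; see the survey \cite{Frank}. For complete Bernstein functions and Euclidean Lipschitz domains, Kwa\'snicki and Wszo{\l}a \cite{KW} bound $\lambda_{n,\phi}$ from below by $\phi$ of the $n$th Neumann eigenvalue. Combined with remainder estimates in Weyl's law, such as those of \cite{NS}, their result gives a rate for $\lambda_{n,\phi}/\phi(\lambda_n)\to1$ in that setting. It rests on operator monotonicity, which fails for Bernstein functions that are not complete.

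Let $c_n(\Omega)$ be the infimum of $\lambda_{n,\phi}/\phi(\lambda_n)$ over all non-constant Bernstein functions. Our results fall into three parts.

\begin{enumerate}[leftmargin=*]
\item \textbf{Comparison on arbitrary sets.} Theorem~\ref{thm:general} gives \eqref{eq:CS} for every Bernstein function and every open set of finite volume. Thus \eqref{eq:int}, completeness, the cone condition and the factor $4$ are all unnecessary. Moreover, $c_n(\Omega)\to1$.
\item \textbf{The optimal constant for Lipschitz domains.} Theorem~\ref{thm:lip}, our principal result, states that
\[
C^{-1}n^{-1/Q}\le1-c_n(\Omega)\le Cn^{-1/Q}\quad\text{for all }n\ge1
\]
for every bounded Lipschitz domain in every Carnot group. To our knowledge this is new even in $\R^d$. On average over $n$, each fractional power already attains this rate.
\item \textbf{Rough boundaries.} Theorem~\ref{thm:rough} gives the exact order $n^{-\gamma/Q}$ for a class of sets whose boundary layer of width $r$ has volume of order $r^\gamma$, $0<\gamma<1$.
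\end{enumerate}

The first part needs only Jensen's inequality, used in this context in \cite{KLS}, and a trace computation of Berezin--Li--Yau type as in \cite{Laptev}. The sharp rate requires three further steps.

First, we bound $\phi(u)-\phi(\lambda)$ from below by $(u-\lambda)$ times the square of a band-limited function of $\sqrt u$. This is a one-sided approximation in the spirit of Beurling and Selberg \cite{Vaaler}. By finite propagation speed, used as in \cite{CGT}, it bounds $\lambda_{n,\phi}$ from below in terms of the $n$th eigenvalue of the \emph{local} operator on a neighborhood of $\Omega$ whose width is a multiple of the wavelength $\lambda^{-1/2}$.

Second, we estimate how much the local eigenvalues move when $\Omega$ is enlarged. Changes of variables are not available here, because they do not preserve the horizontal distribution, and the usual remainder estimate in Weyl's law loses a logarithm. We push the boundary by left translations, one patch at a time. For a smoothed counting function, each push costs at most the contribution of a thin slab.

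Third, to show that the rate is optimal, we imitate functions living outside $\Omega$, at low frequencies, by functions living inside. The duality between such approximation and unique continuation is familiar from \cite{GSU}.

Section~\ref{s:prelim} collects background and Section~\ref{s:main} contains the statements. Section~\ref{s:count} treats local counting functions, and Sections~\ref{s:nbhd}--\ref{s:extra} carry out the three steps above. The theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}.

\section{Preliminaries}\label{s:prelim}

\subsection{Carnot groups}
We refer to \cite{BLU} for background. Let $\G$ be a Carnot group with Lie algebra $\mathfrak g$, identity $e$, dilations $\delta_s$ and homogeneous dimension $Q\ge2$. The case $\G=\R^d$, $d\ge2$, is included. Exponential coordinates identify $\G$ with a Euclidean space, and the Lebesgue measure $\Vol$ is bi-invariant.

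Let $X_1,\dots,X_m$ be an orthonormal left-invariant horizontal frame and let $d$ be the Carnot--Carath\'eodory distance, with open balls $\B(x,r)$. This distance is geodesic, left-invariant and homogeneous. On bounded sets the Euclidean distance is at most a constant times $d$. For $A\subset\G$ we write
\[
A^r=\{x\in\G: d(x,A)<r\}.
\]
Open sets are assumed non-empty. Constants $c,C>0$ may change from line to line. They do not depend on $n$ or on the Bernstein function, except where a fixed fractional power is considered.

\subsection{Sub-Laplacians}
We abbreviate $L=\Delta_{\mathcal H}=-\sum_iX_i^2$ and $\E(f)=\sum_i\|X_if\|^2$, where $\|\cdot\|$ is the norm of $L^2(\G)$. For an open set $U$, let $W_0(U)$ be the closure of $C_c^\infty(U)$ in the form norm, and let $L_U$ be the corresponding Dirichlet operator. Functions on $U$ and operators on $L^2(U)$ are extended by zero. The heat kernels satisfy $0\le p^U_t\le p_t$, and
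\begin{equation}\label{eq:gauss}
ct^{-Q/2}e^{-Cd(x,y)^2/t}\le p_t(x,y)\le Ct^{-Q/2},
\end{equation}
see \cite{VSC}. If $\Vol(U)<\infty$, then $L_U$ has discrete spectrum $0<\lambda_1(U)\le\lambda_2(U)\le\cdots$. We put $\tau_j(U)=\sqrt{\lambda_j(U)}$, so that $\tau_j(\delta_sU)=\tau_j(U)/s$. For $U=\Omega$ we write simply $\lambda_j$ and $\tau_j$.

We use four known results.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} \emph{Plancherel formula} \cite{Christ}. There is $\kappa>0$ such that, for bounded Borel $F\ge0$ and Borel sets $A$ of finite volume,
\[
\Tr\big(\one_AF(\sqrt L)\one_A\big)=\kappa\Vol(A)\int_0^\infty F(\xi)\,Q\xi^{Q-1}d\xi.
\]
In particular, $L$ has no eigenvalues.
\item\label{P2} \emph{Finite propagation speed.} For every open $U$, the function $\cos(t\sqrt{L_U})f$ vanishes at distance greater than $|t|$ from $\supp f$. For $U=\G$ see \cite{Melrose}. The property is equivalent to the Davies--Gaffney estimate \cite{CoS}, which passes from $L$ to $L_U$ because $0\le p_t^U\le p_t$.
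\item\label{P3} \emph{Hulanicki's theorem} \cite{Hul}. If $F\in\mathcal S(\R)$, then $F(L)f=f*K_F$ with $K_F\in\mathcal S(\G)$, and $F\mapsto K_F$ is continuous between these Schwartz spaces.
\item\label{P4} \emph{Bony's uniqueness theorem} \cite{Bony}. Let $P$ be a sum of squares of real analytic vector fields satisfying H\"ormander's condition on a connected open set. A smooth solution of $Pv=0$ that vanishes near a point vanishes identically.
\end{enumerate}

\section{Main results}\label{s:main}

\subsection{Eigenvalue comparison on arbitrary sets}
Throughout, $\phi$ is a non-constant Bernstein function,
\begin{equation}\label{eq:LK}
\phi(u)=\phi(0)+b_\phi u+\int_0^\infty(1-e^{-tu})\,\nu(dt),
\end{equation}
with $\phi(0),b_\phi\ge0$ and $\nu$ a positive measure integrating $\min\{1,t\}$. It is strictly increasing, and it is strictly concave unless it is affine. Put $\phi(\infty)=\sup\phi$ and $\E^\phi(f)=\|\phi(L)^{1/2}f\|^2$.

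As in \cite{GLPS}, $\Delta^{\phi,\Omega}_{\mathcal H}$ is the operator on $L^2(\Omega)$ associated with the closure of $\E^\phi$ on $C_c^\infty(\Omega)$. Its form domain contains $W_0(\Omega)$, and it equals $L^2(\Omega)$ if $\phi$ is bounded. Its min--max values are
\[
\lambda_{n,\phi}=\inf_{\substack{V\subset C_c^\infty(\Omega)\\ \dim V=n}}\ \max_{f\in V\setminus\{0\}}\frac{\E^\phi(f)}{\|f\|^2}.
\]

\begin{definition}
The \emph{$n$th comparison constant} of $\Omega$ is
\[
c_n(\Omega)=\inf_\phi\frac{\lambda_{n,\phi}}{\phi(\lambda_n)},
\]
the infimum being over all non-constant Bernstein functions.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\Omega\subset\G$ be any open set of finite volume.
\begin{enumerate}[leftmargin=*]
\item For every $\phi$, the operator $\Delta_{\mathcal H}^{\phi,\Omega}$ has an orthonormal basis of eigenfunctions with eigenvalues $\lambda_{n,\phi}$. Moreover, $\lambda_{1,\phi}>\phi(0)$ and $\lambda_{n,\phi}\to\phi(\infty)$.
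\item For all $\phi$ and $n$ we have $\lambda_{n,\phi}\le\phi(\lambda_n)$, with strict inequality unless $\phi$ is affine.
\item There is $c_\G>0$, depending only on $\G$, such that if $\Omega$ contains a ball of radius $a$, then
\begin{equation}\label{eq:inradius}
c_n(\Omega)\ge c_\G\,a^2\Vol(\Omega)^{-2/Q}\quad\text{for all }n.
\end{equation}
Furthermore, $c_n(\Omega)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound \eqref{eq:inradius} is sharp up to $c_\G$. Let $x_1$ be the horizontal coordinate dual to $X_1$, and for $0<h\le1$ let
\[
D_h=\B(e,1)\setminus\{x_1\in h(\mathbb Z+\tfrac12)\}.
\]
This set contains $\B(e,h/2)$. The Poincar\'e inequality on the orbits of $X_1$ gives $\lambda_1(D_h)\ge\pi^2h^{-2}$. For bounded $\phi$, removing a null set does not change $\lambda_{n,\phi}$, so $\lambda_{1,\phi}\le\phi(\lambda_1(\B(e,1)))$. Taking $\phi(u)=1-e^{-h^2u}$ gives $c_1(D_h)\le Ch^2$.

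Finite volume cannot be dropped either. A disjoint union of left translates of $D_1,D_{1/2},D_{1/3},\dots$ has $\lambda_n\to\infty$, while $\lambda_{n,\phi}\le\phi(\lambda_1(\B(e,1)))$ for all $n$ and all bounded $\phi$. Taking $\phi(u)=1-e^{-u/\lambda_n}$ shows that $c_n\to0$ for this set.
\end{remark}

\subsection{The optimal constant for Lipschitz domains}
We call a bounded open set \emph{Lipschitz} if, in exponential coordinates, it coincides near each boundary point with the subgraph of a Lipschitz function in some direction. All bounded $C^1$ domains are included, whatever their characteristic set.

\begin{theorem}\label{thm:lip}
Let $\Omega\subset\G$ be a bounded Lipschitz open set.
\begin{enumerate}[leftmargin=*]
\item There is $C=C(\G,\Omega)$ such that
\[
C^{-1}n^{-1/Q}\le1-c_n(\Omega)\le Cn^{-1/Q}\quad\text{for all }n\ge1.
\]
In particular, for every Bernstein function $\phi$ and every $n$,
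\[
\big(1-Cn^{-1/Q}\big)\phi(\lambda_n)\le\lambda_{n,\phi}\le\phi(\lambda_n).
\]
\item If $\phi(u)=u^\beta$ with $0<\beta<1$, there is $C=C(\G,\Omega,\beta)$ such that
\[
C^{-1}n^{-1/Q}\le\frac1n\sum_{j=1}^n\Big(1-\frac{\lambda_{j,\phi}}{\lambda_j^\beta}\Big)\le Cn^{-1/Q}\quad\text{for all }n\ge1.
\]
\end{enumerate}
\end{theorem}

\subsection{Rough boundaries}
For $0<\gamma\le1$ consider the following conditions, required for all $0<r\le1$:
\begin{align}
\Vol\big((\partial\Omega)^r\big)&\le Cr^\gamma,\label{eq:M}\\
\sup_{x\in\B(e,r)}\Vol(\Omega x\setminus\Omega)&\ge cr^\gamma.\label{eq:T}
\end{align}

\begin{theorem}\label{thm:rough}
Let $\Omega\subset\G$ be a bounded open set satisfying \eqref{eq:M}. Then, for all $n$,
\[
1-c_n(\Omega)\le\begin{cases}Cn^{-\gamma/Q}&\text{if }\gamma<1,\\ Cn^{-1/Q}\log(n+1)&\text{if }\gamma=1.\end{cases}
\]
If $\gamma<1$ and \eqref{eq:T} also holds, then both parts of Theorem~\ref{thm:lip} hold with $n^{-\gamma/Q}$ in place of $n^{-1/Q}$.
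\end{theorem}

\begin{example}
Every $\gamma\in(0,1)$ occurs in every Carnot group. Choose disjoint balls $B_k\subset\B(e,C2^{-k\gamma/Q})$ with radii comparable to $2^{-k\gamma/Q}$. For each large $k$, place in $B_k$ about $2^{k(Q-\gamma)}$ balls of radius $2^{-k}$ whose triples are disjoint and contained in $B_k$. Let $\Omega$ be the union of these small balls.

For $r=2^{-k}$, a generation $i\le k$ contributes $O(2^{i(1-\gamma)}r)$ to the left side of \eqref{eq:M}, and all later generations together contribute $O(r^\gamma)$. Right translation by $\exp(2rX_1)$ moves the $k$th generation off $\Omega$, which gives \eqref{eq:T}.
\end{example}

\begin{remark}
Two points are not settled here. We do not prove or disprove that the logarithm in Theorem~\ref{thm:rough} can be removed for non-Lipschitz sets. Also, for a fixed power $u^\beta$ our lower bound on the gap holds on average and not for each $n$.
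\end{remark}

\section{Local counting functions}\label{s:count}

The material of this section is a standard Fourier Tauberian argument, compare \cite{Safarov}. For an open set $U$ and a Borel set $A$ of finite volume, put
\[
N_U(\tau;A)=\Tr\big(\one_A\one_{[0,\tau]}(\sqrt{L_U})\one_A\big).
\]
This is a measure in $A$ and is non-decreasing in $\tau$. If $\Vol(U)<\infty$, then $N_U(\tau):=N_U(\tau;U)$ is the number of $j$ with $\tau_j(U)\le\tau$. From $\one_{[0,\tau]}(\xi)\le e^{1-\xi^2/\tau^2}$, \eqref{eq:gauss} and \ref{P1} we get
\begin{equation}\label{eq:apriori}
N_U(\tau;A)\le C\Vol(A)\tau^Q,\qquad N_\G(\tau;A)=\kappa\Vol(A)\tau^Q.
\end{equation}

\begin{lemma}\label{lem:local}
Let $F\in\mathcal S(\R)$ be even, with $\supp\widehat F\subset[-\rho,\rho]$. If the open sets $U,U'$ satisfy $U\cap A^{2\rho}=U'\cap A^{2\rho}$, then
\[
\int F\,dN_U(\cdot\,;A)=\int F\,dN_{U'}(\cdot\,;A).
\]
\end{lemma}

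\begin{proof}
Let $f\in C_c^\infty(U\cap A^{\rho/2})$ and $v(t)=\cos(t\sqrt{L_U})f$ for $|t|\le\rho$. By \ref{P2}, all $v(t)$ are supported in one compact subset of $A^{2\rho}$. Take $\chi\in C_c^\infty(A^{2\rho})$ equal to $1$ near that subset. Then $v=\chi v\in W_0(U')$, and for $\varphi\in C_c^\infty(U')$,
\[
\E(v,\varphi)=\E(v,\chi\varphi)=\langle L_Uv,\chi\varphi\rangle=-\langle v'',\varphi\rangle.
\]
So $v$ solves the wave equation for $L_{U'}$, and by uniqueness $v(t)=\cos(t\sqrt{L_{U'}})f$. Integrating against $\widehat F$ gives $F(\sqrt{L_U})f=F(\sqrt{L_{U'}})f$. By density, $F(\sqrt{L_U})\one_A=F(\sqrt{L_{U'}})\one_A$.
\end{proof}

Given $\rho>0$, fix an even positive $\eta\in\mathcal S(\R)$ of integral one, non-increasing on $[0,\infty)$, with $\supp\widehat\eta\subset[-\rho,\rho]$. One may take a multiple of $\int_\xi^\infty s\zeta(s)^2ds$, where $\zeta\ne0$ is a real even Schwartz function with $\supp\widehat\zeta\subset[-\rho/2,\rho/2]$. Put
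\[
F_\tau(\xi)=\int_{\xi-\tau}^{\xi+\tau}\eta(s)\,ds,\qquad \tN_U(\tau;A)=\int F_\tau\,dN_U(\cdot\,;A),
\]
and $\tN_U(\tau)=\tN_U(\tau;U)$. Lemma~\ref{lem:local} applies to $F_\tau$. Moreover,
\begin{equation}\label{eq:Fprime}
-F_\tau'(\xi)=\eta(\xi-\tau)-\eta(\xi+\tau)\ge0\quad\text{for }\xi\ge0,
\end{equation}
so $\tN_U(\tau)$ increases with $U$.

For $\xi\ge0$ and every $M$ we have $|F_\tau(\xi)-\one_{[0,\tau]}(\xi)|\le C_M(1+|\xi-\tau|)^{-M}$. This has two consequences. First, by \eqref{eq:apriori},
\begin{equation}\label{eq:smoothbound}
\tN_U(\tau;A)\le C\Vol(A)(1+\tau)^Q.
\end{equation}
Second, if $N_U(\xi+1;A)-N_U(\xi;A)\le K(1+\xi)^{Q-1}$ for all $\xi\ge0$, then summing over unit intervals gives
\begin{equation}\label{eq:taub}
|N_U(\tau;A)-\tN_U(\tau;A)|\le CK(1+\tau)^{Q-1}.
\end{equation}

\begin{lemma}\label{lem:interior}
If $A^r\subset U$, then
\[
|N_U(\tau;A)-\kappa\Vol(A)\tau^Q|\le C\Vol(A)\,\tau^Q\min\{1,(r\tau)^{-1}\},
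\]
with $C$ depending only on $\G$.
\end{lemma}

\begin{proof}
By dilation we may take $r=1$, and by \eqref{eq:apriori} we may take $\tau\ge1$. Let $\rho=1/2$. The function $\eta(\cdot-\xi)+\eta(\cdot+\xi)$ is positive, and it is at least $\eta(1)$ on $[\xi,\xi+1]$. By Lemma~\ref{lem:local}, its integrals against $dN_U(\cdot\,;A)$ and $dN_\G(\cdot\,;A)$ agree. Hence \eqref{eq:taub} holds for both $U$ and $\G$ with $K=C\Vol(A)$. Finally, $\tN_U(\tau;A)=\tN_\G(\tau;A)$ by the same lemma.
\end{proof}

Let $\Omega\subset U$ be open sets with $\Vol(\Omega)<\infty$. Summing Lemma~\ref{lem:interior} over the layers $\{2^k\le d(\cdot,\Omega^c)<2^{k+1}\}$ gives
\begin{equation}\label{eq:weyl}
|N_U(\tau;\Omega)-\kappa\Vol(\Omega)\tau^Q|\le C\tau^Q\omega(1/\tau),
\end{equation}
where
\[
\omega(r)=\int_\Omega\min\Big\{1,\frac r{d(x,\Omega^c)}\Big\}dx.
\]
Since $\omega(r)\to0$ as $r\to0$, this contains Weyl's law
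\begin{equation}\label{eq:weyllaw}
\lambda_n\sim w_n:=\big(n/(\kappa\Vol(\Omega))\big)^{2/Q}.
\end{equation}

\section{Comparison with a neighborhood of the domain}\label{s:nbhd}

For $\lambda>0$ let $\theta=\lambda\phi'(\lambda)/\phi(\lambda)$. By concavity, $0<\theta\le1$.

\begin{lemma}\label{lem:minorant}
Let $\ell\ge2$ be an integer with $2^{-\ell}\le\theta$, and let
\[
k(\xi)=\sqrt\theta\,\Big(\frac{\sin(\pi\xi/2)}{\xi}\Big)^{\ell}.
\]
Then
\[
\frac{\phi(\lambda v)}{\phi(\lambda)}-1\ge(v-1)\,k(\sqrt v)^2\quad\text{for all }v\ge0.
\]
\end{lemma}

\begin{proof}
The left side equals $(v-1)q(v)$, where
\[
q(v)=\frac\lambda{\phi(\lambda)}\int_0^1\phi'\big(\lambda(1-s+sv)\big)\,ds.
\]
By \eqref{eq:LK}, $q$ is a positive mixture of exponentials, hence log-convex. Since $q(0)\le1$ and $q(1)=\theta$, it follows that $q(v)\le\theta^v$ on $[0,1]$ and $q(v)\ge\theta^v$ on $[1,\infty)$.

Let $0\le v\le1$. The function
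\[
\log\frac{\sin(\pi\sqrt v/2)}{\sqrt v}=\log\frac\pi2+\sum_{j\ge1}\log\Big(1-\frac v{4j^2}\Big)
\]
is concave and vanishes at $v=1$, so it is at least $(1-v)\log(\pi/2)$. As $\pi^2/4>2$, we get
\[
k(\sqrt v)^2\ge\theta\,2^{\ell(1-v)}\ge\theta^v\ge q(v).
\]
If $1\le v\le2$, then $v\ge2^{v-1}$, and so
\[
k(\sqrt v)^2\le\theta v^{-\ell}\le\theta\,2^{-\ell(v-1)}\le\theta^v\le q(v).
\]
If $v\ge2$, then $(v-1)v^{-\ell}\le2^{-\ell}\le\theta$. Since $(v-1)q(v)$ is increasing,
\[
(v-1)k(\sqrt v)^2\le\theta^2\le q(2)\le(v-1)q(v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nbhd}
Let $\Omega$ be bounded and open, and let $\lambda$ and $\ell$ be as in Lemma~\ref{lem:minorant}. If $\lambda_{n,\phi}<\phi(\lambda)$, then
\[
\lambda_n(\Omega^r)<\lambda,\quad\text{where }r=\frac{\pi\ell}{2\sqrt\lambda}.
\]
\end{proposition}

\begin{proof}
There is an $n$-dimensional space $V\subset C_c^\infty(\Omega)$ such that $\E^\phi(f)<\phi(\lambda)\|f\|^2$ for $f\in V\setminus\{0\}$. Put $w=k(\sqrt{L/\lambda})f$, which lies in the domain of $L$. The Fourier transform of $k$ is supported in $[-\pi\ell/2,\pi\ell/2]$. By \ref{P2}, $w$ is supported in the closed $r$-neighborhood of $\supp f$, which is a compact subset of $\Omega^r$. Thus $w\in W_0(\Omega^r)$.

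By Lemma~\ref{lem:minorant} and the spectral theorem,
\[
\frac{\E(w)}{\lambda}-\|w\|^2\le\frac{\E^\phi(f)}{\phi(\lambda)}-\|f\|^2<0\quad\text{for }f\in V\setminus\{0\}.
\]
Hence $f\mapsto w$ is injective on $V$, and the min--max principle gives the claim.
\end{proof}

\begin{remark}
Let $\Omega$ be a ball of radius $a$ in $\G$, or a bounded convex open set of inradius $a$ in $\R^d$. After a translation, $\Omega^r\subset\delta_{1+r/a}\Omega$. For $\phi(u)=u^\beta$ with $1/4\le\beta<1$ we may take $\ell=2$. Together with Theorem~\ref{thm:general}(2), this gives the dimension-free bound
\[
\sqrt{\lambda_n}-\frac\pi a\le\lambda_{n,\phi}^{1/(2\beta)}\le\sqrt{\lambda_n}.
\]
\end{remark}

The width $r$ is large when $\theta$ is small, but then $\phi$ varies slowly. The next lemma shows that the two effects cancel.

\begin{lemma}\label{lem:reduction}
Let $\Omega$ be bounded and open, $n\ge1$ and $0<\epsilon\le1/25$. Suppose that
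\[
\tau_n\big(\Omega^{\pi\ell/\tau_n}\big)\ge(1-\ell\epsilon)\tau_n
\]
for all integers $2\le\ell\le\log_2(20/\epsilon)$. Then $c_n(\Omega)\ge1-25\epsilon$.
\end{lemma}

\begin{proof}
The statement is invariant under dilations, so assume $\lambda_n=1$. Normalize $\phi(1)=1$ and consider the Bernstein function $\psi(u)=\phi(u)+\epsilon u/(1+u)$. For $1/4\le\lambda\le1$ we have $\psi(\lambda)\le3/2$ and $\lambda\psi'(\lambda)\ge4\epsilon/25$. Hence $\theta:=\lambda\psi'(\lambda)/\psi(\lambda)\ge\epsilon/10$. Let $\ell\ge2$ be the least integer with $2^{-\ell}\le\theta$. Then
\[
\ell\le\log_2(20/\epsilon),\qquad\ell\epsilon<\tfrac12,\qquad\ell\theta\le2.
\]

Suppose that $\lambda\in[1/4,1]$ and $\psi(\lambda)>\lambda_{n,\psi}$. Proposition~\ref{prop:nbhd} applies with $r\le\pi\ell$ and gives $\sqrt\lambda>1-\ell\epsilon>1/2$. In particular $\lambda\neq1/4$, so $\lambda_{n,\psi}\ge\psi(1/4)$. For any such $\lambda$, concavity gives
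\[
\psi(1)-\psi(\lambda)\le\frac{\theta\psi(\lambda)}\lambda(1-\lambda)\le6\theta\cdot2\ell\epsilon\le24\epsilon.
\]
If $\lambda_{n,\psi}<\psi(1)$, we let $\psi(\lambda)$ decrease to $\lambda_{n,\psi}$. In every case $\lambda_{n,\psi}\ge\psi(1)-24\epsilon$. Since $\psi\le\phi+\epsilon$, we conclude that $\lambda_{n,\phi}\ge1-25\epsilon$.
\end{proof}

\section{Moving a Lipschitz boundary}\label{s:lip}

In this section $\Omega$ is a bounded Lipschitz open set. Let $\sigma$ be the \emph{Euclidean} signed distance to $\partial\Omega$, negative in $\Omega$. Put $\Omega_a=\{\sigma<a\}$, so that $\Omega_0=\Omega$.

\begin{lemma}\label{lem:slab}
There are $\rho,a_0,C>0$ such that, with $\tN$ defined using this $\rho$,
\[
\tN_{\Omega_{a'}}(\tau)-\tN_{\Omega_a}(\tau)\le C(a'-a)(1+\tau)^Q
\]
for all $0\le a\le a'\le a_0$ and $\tau\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: flow boxes.} Let $p\in\partial\Omega$. Near $p$, the set $\Omega$ is the subgraph of a $\Lambda$-Lipschitz function in a unit direction $v$. At a point of differentiability off the boundary, $\nabla\sigma$ is parallel to the segment joining that point to its nearest boundary point. The cones of the graph therefore give $\partial_v\sigma\ge(1+\Lambda^2)^{-1/2}$ almost everywhere near $p$.

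Choose $Y\in\mathfrak g$, not necessarily horizontal, such that the curve $\exp(sY)p$ has velocity $v$ at $s=0$. Put $\Psi(y,s)=\exp(sY)y$ for $y\in p+v^\perp$. There are $h,c_0>0$ and an open disc $D\subset p+v^\perp$ centered at $p$ with the following properties:
\begin{itemize}[leftmargin=*]
\item $\Psi$ is a diffeomorphism near $\overline D\times[-4h,4h]$;
\item on that set, $\sigma\circ\Psi$ increases in $s$ with slope at least $2c_0$;
\item $|\sigma|\le c_0h/2$ on $D$.
\end{itemize}
For an interval $I$, write $[I]=\Psi(D\times I)$. Call $O=[(-4h,4h)]$ a box. For a continuous function $g$ on $D$ with $|g|<2h$, put
\[
S(g)=\{\Psi(y,s): y\in D,\ -4h<s<g(y)\}.
\]

Cover $\partial\Omega$ by boxes $O_1,\dots,O_J$. Choose non-negative $\chi_i\in C_c^\infty(O_i)$ whose sum is at most $1$ and equals $1$ near $\partial\Omega$. Define
\[
\sigma_i=\sigma-a-(a'-a)(\chi_1+\dots+\chi_i),\qquad U_i=\{\sigma_i<0\}.
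\]
If $a_0$ is small, then $U_0=\Omega_a$ and $U_J=\Omega_{a'}$. Moreover, in every box, each $\sigma_i\circ\Psi$ has slope at least $c_0$ in $s$, and $|\sigma_i|<c_0h$ on $D$. It suffices to estimate $\tN_{U_i}-\tN_{U_{i-1}}$ for a fixed $i$. We omit $\tau$ from the notation.

\emph{Step 2: reduction to one box.} In $O=O_i$ we have $U_{i-1}\cap O=S(g)$ and $U_i\cap O=S(g')$, where $|g|<h$ and
\[
g\le g'\le g+t,\qquad t=(a'-a)/c_0.
\]
We may assume $t\le h$. The sets $U_{i-1}$ and $U_i$ agree outside $K=\supp\chi_i$, and so do $S(g)$ and $S(g')$.

Take $\rho$ so small that $K^{4\rho}\subset O$. By Lemma~\ref{lem:local}, the complement of $K^{2\rho}$ contributes nothing to $\tN_{U_i}-\tN_{U_{i-1}}$ or to $\tN_{S(g')}-\tN_{S(g)}$. By the same lemma, $K^{2\rho}$ contributes the same amount to both. With domain monotonicity this gives
\begin{equation}\label{eq:onebox}
\tN_{U_i}-\tN_{U_{i-1}}=\tN_{S(g')}-\tN_{S(g)}\le\tN_{S(g+t)}-\tN_{S(g)}.
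\end{equation}

\emph{Step 3: inserting a slab.} Put $S=S(g)$, $S^+=S(g+t)$ and $z=\exp(tY)$. Left translation by $z$ preserves $L$ and $\Vol$, and it adds $t$ to the coordinate $s$. The sets $S^+$ and $S$ differ only within $[[-h,2h]]$. The sets $S^+$ and $zS$ differ only within $[(-4h,-3h]]$.

Let $A_-=[(-4h,-2h]]$ and $A_+=[(-2h,2h)]$. Then $A_-$ is at positive distance from the first of these two regions, and $A_+$ is at positive distance from the second. Decrease $\rho$, depending only on the boxes, so that both distances exceed $2\rho$. Lemma~\ref{lem:local} gives
\[
\tN_{S^+}=\tN_S(\,\cdot\,;A_-)+\tN_{zS}(\,\cdot\,;A_+)=\tN_S(\,\cdot\,;A_-)+\tN_S(\,\cdot\,;z^{-1}A_+).
\]
The sets $A_-$ and $z^{-1}A_+$ cover $S$. They overlap in the slab $[(-2h-t,-2h]]$, whose volume is at most $Ct$. By \eqref{eq:smoothbound},
\[
\tN_{S^+}(\tau)-\tN_S(\tau)\le Ct(1+\tau)^Q.
\]
Insert this in \eqref{eq:onebox} and sum over $i$.
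\end{proof}

\begin{proposition}\label{prop:stable}
There are $r_0,C>0$ such that
\begin{align}
N_\Omega(\tau+1)-N_\Omega(\tau)&\le C(1+\tau)^{Q-1}&&\text{for }\tau\ge0,\label{eq:window}\\
\tau_n(\Omega^r)&\ge(1-Cr-C/\tau_n)\tau_n&&\text{for }0<r\le r_0,\ n\ge1.\label{eq:stable}
\end{align}
\end{proposition}

\begin{proof}
Let $0\le a\le a_0/2$ and $\xi_j=\tau_j(\Omega_a)$. For $s>1$ close to $1$ we have $\delta_s\Omega_a\subset\Omega_{a+C(s-1)}$. By Lemma~\ref{lem:slab},
\[
\sum_j\big(F_\tau(\xi_j/s)-F_\tau(\xi_j)\big)\le C(s-1)(1+\tau)^Q.
\]
All terms are non-negative. Divide by $s-1$ and let $s\downarrow1$. Fatou's lemma and \eqref{eq:Fprime} give
\[
\sum_j\xi_j\big(\eta(\xi_j-\tau)-\eta(\xi_j+\tau)\big)\le C(1+\tau)^Q.
\]
For large $\tau$, each $\xi_j\in[\tau,\tau+1]$ contributes at least $\tau\eta(1)/2$. For bounded $\tau$ we use \eqref{eq:apriori}. This proves \eqref{eq:window} for $\Omega_a$, uniformly in $a$.

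We may now apply \eqref{eq:taub} to $\Omega$ and to $\Omega_a$. Together with Lemma~\ref{lem:slab}, it gives
\[
N_{\Omega_a}(\tau)\le N_\Omega(\tau)+Ca(1+\tau)^Q+C(1+\tau)^{Q-1}.
\]
For small $r$ we have $\Omega^r\subset\Omega_a$ with $a=Cr\le a_0/2$. Take $\tau=\tau_n(\Omega_a)\le\tau_n$. Then
\[
n-N_\Omega(\tau)\le Cr\tau_n^Q+C\tau_n^{Q-1}.
\]
Fix a ball $A$ whose closure lies in $\Omega$. If $\tau<\tau'<\tau_n$, Lemma~\ref{lem:interior} gives
\[
n-N_\Omega(\tau)\ge N_\Omega(\tau';A)-N_\Omega(\tau;A)\ge\kappa\Vol(A)\big((\tau')^Q-\tau^Q\big)-C\tau_n^{Q-1}.
\]
Letting $\tau'\uparrow\tau_n$, we obtain $\tau/\tau_n\ge(\tau/\tau_n)^Q\ge1-Cr-C/\tau_n$. Since $\tau_n(\Omega^r)\ge\tau$, this proves \eqref{eq:stable}.
\end{proof}

\section{Additional eigenvalues created by the exterior}\label{s:extra}

Fix a real function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and put
\[
\|f\|_*^2=\int_\G|f(x)|^2(1+d(e,x))^{Q+1}dx.
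\]

\begin{lemma}\label{lem:runge}
For every ball $B$, every $w\in C_c^\infty(\G)$ and every $\epsilon>0$, there is $f\in C_c^\infty(B)$ with $\|\chi(L)(f-w)\|_*<\epsilon$.
\end{lemma}

\begin{proof}
Let $\Phi$ be square integrable for the reciprocal weight, and suppose that $\int\Phi\,\chi(L)f=0$ for all $f\in C_c^\infty(B)$. By the Hahn--Banach theorem, it suffices to show that $\int\Phi\,\chi(L)w=0$.

For $F\in\mathcal S(\R)$ put $\Phi_F(x)=\int\Phi(y)K_F(x^{-1}y)\,dy$. By \ref{P3}, the map $F\mapsto\Phi_F$ is continuous into $C^\infty(\G)$, and
\[
\int\Phi\,F(L)f=\int\Phi_Ff\quad\text{for }f\in C_c^\infty(\G).
\]
Hence $L\Phi_F=\Phi_{uF(u)}$, and $\Phi_\chi=0$ on $B$.

The series $\sum_js^{2j}u^j\chi(u)/(2j)!$ converges in $\mathcal S(\R)$, together with its $s$-derivatives, locally uniformly in $s\in\R$. Therefore
\[
v(x,s)=\sum_{j\ge0}\frac{s^{2j}}{(2j)!}L^j\Phi_\chi(x)
\]
is smooth on $\G\times\R$. It solves $(\partial_s^2+\sum_iX_i^2)v=0$ and vanishes on $B\times\R$. The fields $X_i$ have polynomial coefficients, so $v=0$ by \ref{P4}. Thus $\Phi_\chi=0$, as required.
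\end{proof}

By dilation, we can fix $b\ge1$ and $w\in C_c^\infty(\B(e,b))$ with $\|w\|=1$ and $\E(w)\le1/2$. For $R,r>0$ define
\[
Z_R(\Omega,r)=\{y:\B(y,2r)\subset\Omega\}^{Rr}\setminus\Omega^{br}.
\]
This set consists of exterior points that lie close to an interior ball.

\begin{proposition}\label{prop:extra}
For every $R>0$ there is $T=T(\G,R)$ with the following property. Let $\Omega$ be a bounded open set, and let $z_1,\dots,z_I\in Z_R(\Omega,1)$ have mutual distances at least $2b$. Then, for $\phi(u)=1-e^{-Tu}$,
\[
\lambda_{n,\phi}\le\phi(1)\quad\text{for all }n\le N_\Omega(1)+I.
\]
\end{proposition}

\begin{proof}
We begin with an inequality for $x\in\R$ and $\xi,\zeta\in\mathbb C$:
\begin{equation}\label{eq:scalar}
(1-e^{-x})|\xi+\zeta|^2\le x|\xi|^2+\big(2+\max\{-x,0\}\big)|\zeta|^2.
\end{equation}
For $x\ne0$ we have $g:=1-e^{-x}<x$. Completing the square gives the inequality with the coefficient $gx/(x-g)$ in front of $|\zeta|^2$. For $x>0$ this coefficient is at most $2$, because $e^{-x}\ge(2-x)/(2+x)$. For $x=-y<0$ it equals $y+y^2/(e^y-1-y)\le y+2$. This proves \eqref{eq:scalar}.

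Take $x=T(u-1)$ in \eqref{eq:scalar} and apply the spectral theorem. For $v\in W_0(\G)$ and $h\in L^2(\G)$ we obtain
\begin{multline}\label{eq:formineq}
e^T\big(\E^\phi(v+h)-\phi(1)\|v+h\|^2\big)\\ \le T\big(\E(v)-\|v\|^2\big)+2\|h\|^2+T\|\chi(L)h\|^2.
\end{multline}

Since the points $z_i$ are separated, $\sum_i(1+d(z_i,x))^{-Q-1}\le C_0$ for all $x$, with $C_0$ depending only on $\G$. By the Cauchy--Schwarz inequality, for any functions $h_i$ and any vector of coefficients $\alpha=(\alpha_i)$,
\begin{equation}\label{eq:orth}
\Big\|\sum_i\alpha_ih_i(z_i^{-1}\cdot)\Big\|^2\le C_0\,|\alpha|^2\max_i\|h_i\|_*^2.
\end{equation}

Choose unit balls $B_1,\dots,B_J$ such that every ball $\B(y,2)$ with $y\in\B(e,R)$ contains one of them. By Lemma~\ref{lem:runge}, there are $f_j\in C_c^\infty(B_j)$ with $C_0\|\chi(L)(f_j-w)\|_*^2\le1/4$. Put
\[
T=4+8C_0\max_j\|f_j-w\|_*^2.
\]
These choices do not depend on $\Omega$.

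For each $i$ there is $j(i)$ with $z_iB_{j(i)}\subset\Omega$. Let $V$ be the span of the eigenfunctions of $L_\Omega$ with eigenvalues at most $1$. For $f\in V$ and a vector $\alpha$, set
\[
v=f+\sum_i\alpha_iw(z_i^{-1}\cdot),\qquad h=\sum_i\alpha_i(f_{j(i)}-w)(z_i^{-1}\cdot).
\]
Then $v+h\in W_0(\Omega)$. The balls $\B(z_i,b)$ are disjoint from each other and from $\Omega$, so $\E(v)-\|v\|^2\le-|\alpha|^2/2$. By \eqref{eq:orth}, the right side of \eqref{eq:formineq} is at most
\[
\Big(-\frac T2+\frac{T-4}4+\frac T4\Big)|\alpha|^2=-|\alpha|^2.
\]
In particular, $v+h=0$ forces $\alpha=0$ and then $f=0$. So the functions $v+h$ form a space of dimension $N_\Omega(1)+I$ on which $\E^\phi\le\phi(1)\|\cdot\|^2$.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $\Omega$ be a bounded open set satisfying \eqref{eq:M} and \eqref{eq:T}. For every $K>0$ there is $R$ such that $\Vol(Z_R(\Omega,r))\ge Kr^\gamma$ for all small $r$. Bounded Lipschitz open sets satisfy both conditions with $\gamma=1$.
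\end{lemma}

\begin{proof}
Let $\Omega'=\{y:\B(y,2r)\subset\Omega\}$. For $x\in\B(e,Rr)$, the set $Z_R(\Omega,r)$ contains $\Omega'x\setminus\Omega^{br}$. Its volume is therefore at least
\[
\Vol(\Omega x\setminus\Omega)-\Vol(\Omega\setminus\Omega')-\Vol(\Omega^{br}\setminus\Omega).
\]
Taking the supremum over $x$ gives the lower bound $(cR^\gamma-C)r^\gamma$ for small $r$, with $c$ and $C$ independent of $R$.

For a Lipschitz set, \eqref{eq:M} with $\gamma=1$ follows from its Euclidean counterpart. To check \eqref{eq:T}, let $x=\exp(rX_1/2)$ and choose an integer $k\le C/r$ with $kr/2>\operatorname{diam}\Omega$. Then $\Omega x^k$ is disjoint from $\Omega$, and right invariance gives
\[
\Vol(\Omega)=\Vol(\Omega x^k\setminus\Omega)\le k\Vol(\Omega x\setminus\Omega).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{s:proof1}

\begin{proof}[Proof of (2)]
Let $f$ be a unit vector in the span of the first $n$ eigenfunctions of $L_\Omega$, and let $\mu_f$ be its spectral measure for $L$. Jensen's inequality gives
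\[
\E^\phi(f)=\int\phi\,d\mu_f\le\phi(\E(f))\le\phi(\lambda_n).
\]
By \ref{P1}, $\mu_f$ has no atoms, so the first inequality is strict unless $\phi$ is affine. The unit sphere of the span is compact, and the min--max principle completes the proof.
\end{proof}

\begin{proof}[Proof of (3)]
Let $s_1(\lambda)\ge s_2(\lambda)\ge\cdots$ be the eigenvalues of $\one_\Omega(1-L/\lambda)_+\one_\Omega$ on $L^2(\Omega)$. By \ref{P1},
\begin{equation}\label{eq:trace}
\sum_js_j(\lambda)=\frac2{Q+2}\,\kappa\Vol(\Omega)\lambda^{Q/2}.
\end{equation}
Concavity and monotonicity give $\phi(u)\ge\phi(\lambda)\min\{1,u/\lambda\}$. Hence
\begin{equation}\label{eq:concave}
\lambda_{n,\phi}\ge\phi(\lambda)\big(1-s_n(\lambda)\big)\quad\text{for all }\lambda>0.
\end{equation}
For $\lambda=w_n$ from \eqref{eq:weyllaw}, identity \eqref{eq:trace} gives $s_n(w_n)\le2/(Q+2)$. Therefore
\[
\lambda_{n,\phi}\ge\frac Q{Q+2}\,\phi(w_n)\ge\frac Q{Q+2}\min\Big\{1,\frac{w_n}{\lambda_n}\Big\}\phi(\lambda_n).
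\]
If $\Omega$ contains a ball of radius $a$, then $\lambda_n\le a^{-2}\lambda_n(\B(e,1))\le Ca^{-2}n^{2/Q}$ and $a^Q\le C\Vol(\Omega)$. This proves \eqref{eq:inradius}.

For the limit, \eqref{eq:concave} reduces the claim to $s_n(\lambda_n)\to0$. The min--max principle gives $s_j(\lambda)\ge(1-\lambda_j/\lambda)_+$. By \eqref{eq:trace} and \eqref{eq:weyllaw},
\[
\sum_j\big(s_j(\lambda_n)-(1-\lambda_j/\lambda_n)_+\big)=o(n),
\]
and all terms of this sum are non-negative. Suppose that $s_n(\lambda_n)\ge2\epsilon$. Then every $j\le n$ with $\lambda_j\ge(1-\epsilon)\lambda_n$ contributes at least $\epsilon$. By \eqref{eq:weyllaw}, the number of such $j$ is asymptotic to $n(1-(1-\epsilon)^{Q/2})$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of (1)]
By (2) and (3), $\lambda_{n,\phi}<\phi(\infty)$ and $\lambda_{n,\phi}\to\phi(\infty)$. By the min--max theorem, the spectrum below $\phi(\infty)$ consists exactly of the eigenvalues $\lambda_{n,\phi}$, counted with multiplicity. If $\phi$ is bounded, then $\E^\phi(f)<\phi(\infty)\|f\|^2$ for $f\ne0$, so the spectral projection on $[\phi(\infty),\infty)$ is zero. Thus the eigenfunctions are complete in either case. Finally, (3) applied to $\phi-\phi(0)$ gives $\lambda_{1,\phi}>\phi(0)$.
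\end{proof}

\section{Proof of Theorem~\ref{thm:lip} and Theorem~\ref{thm:rough}}\label{s:proof2}

By Theorem~\ref{thm:general}, $0<c_n(\Omega)<1$, and $\lambda_{j,\phi}<\lambda_j^\beta$ for $\phi(u)=u^\beta$. It therefore suffices to treat large $n$. Recall that $\tau_n$ is comparable to $n^{1/Q}$.

\subsection{Upper bounds for $1-c_n(\Omega)$}
Let $\Omega$ be Lipschitz, and put $\epsilon=C_1/\tau_n$ with $C_1$ a large constant. For large $n$ and $2\le\ell\le\log_2(20/\epsilon)$, we have $r=\pi\ell/\tau_n\le r_0$. So \eqref{eq:stable} gives the hypothesis of Lemma~\ref{lem:reduction}, and $1-c_n(\Omega)\le25C_1/\tau_n$.

Now assume only \eqref{eq:M}. Put $\omega_\gamma(r)=r^\gamma$ if $\gamma<1$, and $\omega_1(r)=r\log(1/r)$. For small $r$,
\begin{equation}\label{eq:omega}
\omega(r)\le\int_0^1\min\{\Vol(\Omega),C(r/s)^\gamma\}\,ds\le C\omega_\gamma(r).
\end{equation}
Let $\ell\ge2$ satisfy $r=\pi\ell/\tau_n\le1$, and let $\tau=\tau_n(\Omega^r)\le\tau_n$. Apply \eqref{eq:weyl} on $\Omega$ and \eqref{eq:apriori} on $\Omega^r\setminus\Omega$, whose volume is at most $C\ell\tau_n^{-\gamma}$. Since $\tau^Q\omega(1/\tau)$ increases with $\tau$, we get
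\[
n\le N_{\Omega^r}(\tau)\le\kappa\Vol(\Omega)\tau^Q+C\ell\,\tau_n^Q\,\omega_\gamma(1/\tau_n).
\]
Applying \eqref{eq:weyl} with $U=\Omega$ just below $\tau_n$ gives
\[
n\ge\kappa\Vol(\Omega)\tau_n^Q-C\tau_n^Q\,\omega_\gamma(1/\tau_n).
\]
Hence $\tau/\tau_n\ge1-C\ell\,\omega_\gamma(1/\tau_n)$. Lemma~\ref{lem:reduction} with $\epsilon=C\omega_\gamma(1/\tau_n)$ proves the first assertion of Theorem~\ref{thm:rough}.

\subsection{Lower bounds for $1-c_n(\Omega)$}
From now on, either $\Omega$ is Lipschitz and $\gamma=1$, or $\gamma<1$ and \eqref{eq:M} and \eqref{eq:T} hold. In both cases there is $C_2$ such that, for large $\tau$,
\begin{equation}\label{eq:window2}
N_\Omega(\tau+\tau^{1-\gamma})-N_\Omega(\tau)\le C_2\tau^{Q-\gamma}.
\end{equation}
This is \eqref{eq:window} in the first case, and it follows from \eqref{eq:weyl} and \eqref{eq:omega} in the second.

Choose $R$ by Lemma~\ref{lem:Z} with $K=C_2\Vol(\B(e,2b))$, and let $T$ be given by Proposition~\ref{prop:extra}. For large $n$, define $\tau$ by $\tau+\tau^{1-\gamma}=\tau_n$. The set
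\[
Z_R(\delta_\tau\Omega,1)=\delta_\tau Z_R(\Omega,1/\tau)
\]
has volume at least $K\tau^{Q-\gamma}$. A maximal $2b$-separated subset of it therefore has $I\ge C_2\tau^{Q-\gamma}$ points. By \eqref{eq:window2}, $n\le N_\Omega(\tau)+I$.

Apply Proposition~\ref{prop:extra} to $\delta_\tau\Omega$ and dilate back. For $\phi(u)=1-e^{-Tu/\tau^2}$ this gives $\lambda_{n,\phi}\le1-e^{-T}$. On the other hand,
\[
1\ge\phi(\lambda_n)\ge1-e^{-T(1+2\tau^{-\gamma})}.
\]
Consequently,
\[
1-c_n(\Omega)\ge e^{-T}\big(1-e^{-2T\tau^{-\gamma}}\big)\ge cn^{-\gamma/Q}.
\]

\subsection{The fractional sub-Laplacian}
Let $\phi(u)=u^\beta$ and $\Gamma_j=1-\lambda_{j,\phi}/\lambda_j^\beta$. We have shown that $0<\Gamma_j\le Cj^{-\gamma/Q}$. Since $\gamma<Q$, this gives the upper bound for the mean of $\Gamma_1,\dots,\Gamma_n$.

For the lower bound, let $(f_j)$ be an orthonormal eigenbasis of $L_\Omega$. Let $\mu_j$ be the spectral measure of $f_j$ for $L/\lambda_j$. It is a probability measure with mean $1$, so
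\[
\epsilon_j:=1-\frac{\E^\phi(f_j)}{\lambda_j^\beta}=\int\big(1+\beta(v-1)-v^\beta\big)d\mu_j\ge c\int\min\{1,(v-1)^2\}\,d\mu_j.
\]
For all $s,v\ge0$ we have $|e^{-sv}-e^{-s}|\le\min\{1,2|v-1|\}$. Since $f_j$ vanishes outside $\Omega$, it follows that for every $t>0$,
\[
\|\one_{\Omega^c}e^{-tL}f_j\|^2\le\|(e^{-tL}-e^{-t\lambda_j})f_j\|^2\le C\epsilon_j.
\]

Ky Fan's inequality $\sum_{j\le n}\lambda_{j,\phi}\le\sum_{j\le n}\E^\phi(f_j)$ says that
\[
\sum_{j\le n}\lambda_j^\beta\Gamma_j\ge\sum_{j\le n}\lambda_j^\beta\epsilon_j\quad\text{for all }n.
\]
Summing by parts against the non-increasing weights $\lambda_j^{-\beta}e^{-2t\lambda_j}$, we obtain
\begin{equation}\label{eq:HS}
\sum_je^{-2t\lambda_j}\Gamma_j\ge\sum_je^{-2t\lambda_j}\epsilon_j\ge c\,\big\|\one_{\Omega^c}e^{-tL}e^{-tL_\Omega}\big\|_{\mathrm{HS}}^2,
\end{equation}
where the last norm is the Hilbert--Schmidt norm.

Fix $R$ by Lemma~\ref{lem:Z} with $K=1$. By continuity of the paths of the hypoelliptic Brownian motion, there is $t_0>0$ with $\int p_{t_0}^{\B(e,1)}(x,e)\,dx\ge1/2$. Put $t=t_0r^2$. For each $z\in Z_R(\Omega,r)$ there is a ball of radius $r$ consisting of points $y$ with $\B(y,r)\subset\Omega$ and $d(y,z)<(R+1)r$. For such $y$, scaling, domain monotonicity and \eqref{eq:gauss} give
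\[
\int p_t(z,x)p_t^\Omega(x,y)\,dx\ge\frac12\inf_{x\in\B(y,r)}p_t(z,x)\ge cr^{-Q}.
\]
Squaring and integrating over these $y$ and $z$, we deduce from \eqref{eq:HS} that, for small $t$,
\[
\sum_je^{-2t\lambda_j}\Gamma_j\ge cr^{\gamma-Q}=c_1t^{-(Q-\gamma)/2}.
\]

Take $t=Mn^{-2/Q}$. Since $\Gamma_j\le Cj^{-\gamma/Q}$ and $\lambda_j\ge cj^{2/Q}$, the terms with $j>n$ contribute at most
\[
Ct^{-(Q-\gamma)/2}\int_{M^{Q/2}}^\infty s^{-\gamma/Q}e^{-cs^{2/Q}}ds.
\]
For a large fixed $M$, this is at most $\frac12c_1t^{-(Q-\gamma)/2}$. Hence $\sum_{j\le n}\Gamma_j\ge cn^{1-\gamma/Q}$ for large $n$. This completes the proofs of Theorems~\ref{thm:lip} and~\ref{thm:rough}.\qed

\end{document}
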